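\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Harmonic Rates of\\
MDS Variable Generation and\\
Secure Summation with User Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Call $K$ random variables $(K,n)$-MDS when every $n$ of them are independent and fix the rest. Zhao and Sun proved that $K$ users who must locally produce one bit of such variables for every $n \leq K$ need exactly $1+1/2+\cdots+1/K$ stored bits each. They also proved that secure summation over an arbitrarily selected set of users needs exactly $1+1/2+\cdots+1/(K-1)$ key bits per user and per input bit.

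We give short, self-contained proofs of both theorems. The two converses share one chain rule inequality and one telescoping sum. The two schemes share one explicit bijection between tuples of polynomials, which works over every finite field with at least $K$ elements.
\end{abstract}

\section{Introduction}
The values of a random polynomial of degree less than $n$ at $K$ distinct points underlie both Reed--Solomon codes \cite{Reed_Solomon} and threshold secret sharing \cite{Shamir}. They are the standard example of $(K,n)$-MDS (maximum distance separable) variables. Zhao and Sun \cite{Zhao_Sun_MDS} asked how much each of $K$ users must store in order to produce MDS variables for all thresholds $n=1,\cdots,K$ without communication. They found that the answer is $1+1/2+\cdots+1/K$ times the size of one variable. Table \ref{table} shows how our scheme attains this value when $K=3$.

\begin{table}[!ht]
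\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccccc}
\hline
$n=1$ & $\boxed{a_1}$ & $\boxed{a_2}$ & $\boxed{a_3}$ & $\boxed{a_4}$ & $\boxed{a_5}$ & $\boxed{a_6}$ \\
$n=2$ & $b_1=a_1+xa_2$ & $\boxed{b_2}$ & $b_3=a_3+xa_4$ & $\boxed{b_4}$ & $b_5=a_5+xa_6$ & $\boxed{b_6}$ \\
$n=3$ & $b_1+xb_2$ & $b_2+xb_3$ & $\boxed{c_1}$ & $b_4+xb_5$ & $b_5+xb_6$ & $\boxed{c_2}$ \\ \hline
\end{tabular}
\caption{Row $n$ lists six i.i.d.\ uniform polynomials in $x$ of degree less than $n$. A user who stores the values of the $6+3+2$ boxed entries at one point can evaluate the whole table at that point.}
\label{table}
\end{table}

The second result of \cite{Zhao_Sun_MDS} concerns secure summation \cite{Zhao_Sun_Sum, Chou_Kliewer_Yener}, where users hide their inputs with correlated keys so that a server obtains the sum and nothing else. When the participants are chosen after the keys have been dealt, the optimal key size is $1+1/2+\cdots+1/(K-1)$ times the input size.

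The only earlier proofs known to us are those of \cite{Zhao_Sun_MDS}. There the two converses are proved separately, through seven lemmas that include three inductions on sums of entropy or mutual information terms. The scheme is shown to exist by applying the Schwartz--Zippel lemma to random matrices over a field with more than $K!\,K\,2^{K-1}$ elements. Our proof of both theorems has three lemmas of a few lines each.
\begin{itemize}
\item Han's inequality \cite{Han} says that the entropy per user, averaged over sets of $n$ users, does not increase with $n$. In both problems, the chain rule shows that it drops by at least $1/(n+1)$ of the variable or input size from $n$ to $n+1$. The drops add up to the converse (Lemmas \ref{lemma:chain} and \ref{lemma:sum}).
\item Any $n+1$ i.i.d.\ uniform polynomials for threshold $n$ can be turned locally into $n$ such polynomials for threshold $n+1$ (Lemma \ref{lemma:poly}). So only a fraction $1/(n+1)$ of the next row must be stored.
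\end{itemize}
The argument borrows ideas from secret key agreement \cite{Cerf_Massar_Schneider, Csiszar_Narayan}, multilevel diversity coding \cite{Roche_Yeung_Hau}, and share conversion \cite{Cramer_Damgard_Ishai}, as detailed in the remarks. It invokes no result from these works or from \cite{Zhao_Sun_MDS}.

\section{Problem Statement}
We recall the two models of \cite{Zhao_Sun_MDS}. Write $[K] \triangleq \{1,\cdots,K\}$. For $\cU \subseteq [K]$, write $Z_{\cU} \triangleq (Z_k)_{k\in\cU}$, likewise for other letters, and $\cU-k \triangleq \cU\setminus\{k\}$. Both problems are trivial when $K=1$, so let $K \geq 2$. In each problem the rate of a scheme is $R_Z \triangleq L_Z/L$, and $R_Z^*$ is the infimum of $R_Z$ over all schemes, linear or not, and all $L>0$.

\subsection{MDS Variable Generation}
User $k \in [K]$ stores a random variable $Z_k$ of $L_Z$ bits and computes $Z_k^1,\cdots,Z_k^K$ from it. For each $n$, the variables $Z_1^n,\cdots,Z_K^n$ must be $(K,n)$-MDS, with $L$ bits of entropy each. That is,
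\begin{eqnarray}
&& H\left(Z_k^1,\cdots,Z_k^K \,\big|\, Z_k\right) = 0, ~\forall k \in [K], \label{local}\\
&& H\left(Z_{\cU}^n\right) = \min(|\cU|,n)\, L, ~\forall n \in [K],\ \cU \subseteq [K]. \label{mds}
\end{eqnarray}

\subsection{Secure Summation with User Selection}
Fix any finite field $\F_q$. In this problem entropy is measured in base $q$. User $k$ has an input $W_k \in \F_q^{L}$ and a key $Z_k \in \F_q^{L_Z}$. The inputs are i.i.d.\ uniform and independent of the keys, i.e.,
\begin{eqnarray}
H\left(W_{[K]}, Z_{[K]}\right) = KL + H\left(Z_{[K]}\right). \label{ind}
\end{eqnarray}
Once the server has picked a nonempty set $\cU \subseteq [K]$, each User $k \in \cU$ transmits a message $X_k$, of any length, that is a function of $(W_k,Z_k)$. This function may depend on $\cU$, which we leave out of the notation. With $\Sigma \triangleq \sum_{k\in\cU} W_k$, every $\cU$ must satisfy
\begin{eqnarray}
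\mbox{[Correctness]} && H(\Sigma \,|\, X_{\cU}) = 0, \label{corr}\\
\mbox{[Security]} && I(W_{\cU}; X_{\cU} \,|\, \Sigma) = 0. \label{secure}
\end{eqnarray}

\section{Main Result}
We prove the following two theorems of Zhao and Sun \cite{Zhao_Sun_MDS}.

\begin{theorem}\label{thm:mds}
MDS variable generation with $K$ users has $R_Z^* = 1+1/2+\cdots+1/K$.
\end{theorem}

The lower bound is proved in Section \ref{sec:mds_con}, and the scheme is given in Section \ref{sec:mds_ach}.

\begin{theorem}\label{thm:sum}
Over every finite field $\F_q$, secure summation with $K$ users and arbitrary user selection has $R_Z^* = 1+1/2+\cdots+1/(K-1)$.
\end{theorem}

The lower bound is proved in Section \ref{sec:sum_con}, and the scheme is given in Section \ref{sec:sum_ach}. The examples below are illustrations only, and the general proofs do not depend on them.

\section{Proof of Theorem \ref{thm:mds}: Converse}\label{sec:mds_con}
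Let $h_n$ denote the average of $H(Z_{\cU})$ over all sets $\cU \subseteq [K]$ of size $n$, so that $L_Z \geq h_1$.

\subsection{Example: $K=3$ and $R_Z \geq 1+1/2+1/3$}
Any two users have the $(3,1)$-MDS variable in common, so $2h_1-h_2 \geq L$. Each pair of users knows all three $(3,2)$-MDS variables, and Lemma \ref{lemma:chain} below turns this into $3h_2-2h_3 \geq 2L$. The $(3,3)$-MDS variables give $h_3 \geq 3L$. Hence
\begin{eqnarray}
L_Z ~\geq~ h_1 ~=~ \left(h_1-\frac{h_2}{2}\right) + \left(\frac{h_2}{2}-\frac{h_3}{3}\right) + \frac{h_3}{3} ~\geq~ \frac{L}{2}+\frac{L}{3}+L.
\end{eqnarray}

\subsection{General Proof: $R_Z \geq 1+1/2+\cdots+1/K$}
For random variables $(Y_k)_{k\in\cU}$ on finite alphabets, with $\cU$ nonempty, define
\begin{eqnarray}
D(Y_{\cU}) ~\triangleq~ H(Y_{\cU}) - \sum_{k\in\cU} H(Y_k \,|\, Y_{\cU-k})
~=~ \sum_{k\in\cU} H(Y_{\cU-k}) - (|\cU|-1) H(Y_{\cU}). \label{def}
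\end{eqnarray}
The next two lemmas hold in any base of the logarithm and serve both theorems.

\begin{lemma}\label{lemma:chain}
Suppose that, for every $k\in\cU$, $X_k$ is a function of $Y_k$ and $A$ is a function of $(X_k, Y_{\cU-k})$. Then $D(Y_{\cU}) \geq H(A \,|\, X_{\cU})$.
\end{lemma}

{\it Proof:} Let the subscript $<k$ stand for the elements of $\cU$ smaller than $k$. Since $Y_{\cU}$ determines $(X_{\cU},A)$, the chain rule gives
\begin{eqnarray}
H(Y_{\cU}) - H(A \,|\, X_{\cU}) &=& H(X_{\cU}) + H(Y_{\cU} \,|\, X_{\cU}, A) \\
&=& \sum_{k\in\cU} \big[ H(X_k \,|\, X_{<k}) + H(Y_k \,|\, Y_{<k}, X_{\cU}, A) \big] \\
&\geq& \sum_{k\in\cU} \big[ H(X_k \,|\, Y_{\cU-k}) + H(Y_k \,|\, X_k, Y_{\cU-k}) \big] \label{eq:cond}\\
&=& \sum_{k\in\cU} H(Y_k \,|\, Y_{\cU-k}), \label{eq:merge}
\end{eqnarray}
where (\ref{eq:cond}) holds because $Y_{\cU-k}$ determines $X_{<k}$ and $(X_k,Y_{\cU-k})$ determines $(Y_{<k},X_{\cU},A)$, and (\ref{eq:merge}) holds because $Y_k$ determines $X_k$.
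\hfill\QED

\begin{lemma}\label{lemma:sum}
Suppose that $D(Z_{\cU}) \geq (|\cU|-1)L$ for every $\cU\subseteq[K]$ with $|\cU|\geq 2$. Then
\begin{eqnarray}
h_1 ~\geq~ \frac{H(Z_{[K]})}{K} + \left(\frac{1}{2}+\cdots+\frac{1}{K}\right) L. \label{eq:sum}
\end{eqnarray}
\end{lemma}

{\it Proof:} Averaging the last expression in (\ref{def}) over all sets of size $n+1$ gives $(n+1)h_n - n h_{n+1} \geq nL$, that is,
\begin{eqnarray}
\frac{h_n}{n} - \frac{h_{n+1}}{n+1} ~\geq~ \frac{L}{n+1}. \label{eq:drop}
\end{eqnarray}
Add these inequalities for $n=1,\cdots,K-1$, and note that $h_K = H(Z_{[K]})$.
\hfill\QED

\medskip
Now take any MDS variable generation scheme and any $\cU$ with $|\cU|=n+1\geq 2$. By (\ref{mds}), the tuple $A = Z_{\cU}^n$ has entropy $nL$, and so do any $n$ of its components. Those components therefore determine $A$, so by (\ref{local}), $A$ is a function of $Z_{\cU-k}$ for every $k\in\cU$. Lemma \ref{lemma:chain}, with $Y_k=Z_k$ and constant $X_k$, gives $D(Z_{\cU}) \geq nL$. Also, $H(Z_{[K]}) \geq H(Z_{[K]}^K) = KL$. Thus
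\begin{eqnarray}
R_Z ~\geq~ \frac{h_1}{L} ~\overset{(\ref{eq:sum})}{\geq}~ 1+\frac{1}{2}+\cdots+\frac{1}{K}.
\end{eqnarray}

\begin{remark}
The quantity $D$ is Han's dual total correlation \cite{Han}. We do not claim Lemma \ref{lemma:chain} as new. Its proof is the chain rule argument behind the secret key converse of Csisz\'ar and Narayan \cite{Csiszar_Narayan}, and it reflects the monotonicity of $D$ under local operations and public communication, due to Cerf, Massar, and Schneider \cite{Cerf_Massar_Schneider}. Stepping through the averages $h_n/n$ is the method of Roche, Yeung, and Hau \cite{Roche_Yeung_Hau} for symmetrical multilevel diversity coding (see also \cite{Jiang_Marukala_Liu}).
\end{remark}

\section{Proof of Theorem \ref{thm:mds}: Achievability}\label{sec:mds_ach}
Let $\F$ be a finite field with at least $K$ elements, and fix distinct points $\alpha_1,\cdots,\alpha_K \in \F$. Let $\cP_n$ be the $n$-dimensional space of polynomials in $\F[x]$ of degree less than $n$. A {\em fresh} element of $\cP_n$ is one drawn uniformly and independently of all earlier draws.

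\subsection{Example: $K=3$ and $R_Z = 1+1/2+1/3$}
Take $\F=\F_3$, and let the boxed entries in row $n$ of Table \ref{table} be fresh elements of $\cP_n$. Then $b_1,\cdots,b_6$ are i.i.d.\ uniform on $\cP_2$. Writing $b_i = u_i+v_ix$, we have
\begin{eqnarray}
b_1+xb_2 = u_1+(v_1+u_2)x+v_2x^2, \qquad b_2+xb_3 = u_2+(v_2+u_3)x+v_3x^2.
\end{eqnarray}
These six coefficients determine those of $b_1,b_2,b_3$, so they are again i.i.d.\ uniform. The same goes for $b_4,b_5,b_6$, so the third row is i.i.d.\ uniform on $\cP_3$. User $k$ stores $11$ symbols and outputs the $6$ values of row $n$ at $\alpha_k$ as $Z_k^n$. The rate is $11/6$.

\subsection{General Proof: Any $K$}
\begin{lemma}\label{lemma:poly}
If $f_1,\cdots,f_{n+1}$ are i.i.d.\ uniform on $\cP_n$, then the polynomials
\begin{eqnarray}
g_i = f_i + x f_{i+1}, ~ i \in [n] \label{eq:g}
\end{eqnarray}
are i.i.d.\ uniform on $\cP_{n+1}$.
\end{lemma}

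{\it Proof:} Equation (\ref{eq:g}) defines a linear map $(\cP_n)^{n+1} \to (\cP_{n+1})^n$ between two spaces of dimension $n(n+1)$. If every $g_i$ is zero, then $f_1 = (-x)^n f_{n+1}$. Since $f_1$ has degree less than $n$, this forces $f_{n+1}=0$, and then every $f_i$ is zero. So the map is a bijection, and it preserves uniformity.
\hfill\QED

\medskip
{\it Step 1}: Build the rows. Let $N=K!$. For each $n\in[K]$ we form a list $F^n$ of $N$ i.i.d.\ uniform elements of $\cP_n$. The list $F^1$ consists of $N$ fresh constants. To obtain $F^{n+1}$, cut $F^n$ into $N/(n+1)$ groups of size $n+1$. Replace each group by its $n$ polynomials (\ref{eq:g}) and one fresh element of $\cP_{n+1}$. The groups are independent, so by Lemma \ref{lemma:poly} the new list is i.i.d.\ uniform.

{\it Step 2}: Define the variables. Let $Z_k$ consist of the values at $\alpha_k$ of all fresh polynomials, and let
\begin{eqnarray}
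Z_k^n = F^n(\alpha_k) \in \F^N. \label{eq:zkn}
\end{eqnarray}
Then $Z_k$ has $N+N/2+\cdots+N/K$ symbols. With $L=N\log_2|\F|$, the rate is $1+1/2+\cdots+1/K$.

{\it Step 3}: Check the constraints. Since $g_i(\alpha_k) = f_i(\alpha_k)+\alpha_k f_{i+1}(\alpha_k)$, User $k$ can compute $Z_k^1,\cdots,Z_k^K$ in turn from $Z_k$, which is (\ref{local}). By polynomial interpolation, evaluation at $|\cU|$ distinct points is a linear map of rank $\min(|\cU|,n)$ on $\cP_n$. Applying it to the $N$ i.i.d.\ uniform entries of $F^n$ gives (\ref{mds}).

\begin{remark}
The layer sizes $N/n$, and the idea of reusing all the randomness of lower thresholds, come from \cite{Zhao_Sun_MDS}. Lemma \ref{lemma:poly} takes the place of the random matrices used there. Locally combining shares with public polynomial coefficients is familiar from share conversion \cite{Cramer_Damgard_Ishai}, and the matrix of (\ref{eq:g}) is the classical Kronecker block of a singular pencil \cite[Chapter XII]{Gantmacher}.
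\end{remark}

\section{Proof of Theorem \ref{thm:sum}: Converse}\label{sec:sum_con}
Take any secure summation scheme and any selected set $\cU$. Put $Y_k=(W_k,Z_k)$ and $A=W_{\cU}$, and let $X_k$ be the message of User $k$. The pair $(X_k,Y_{\cU-k})$ determines all the messages, hence $\Sigma$ by (\ref{corr}), and hence the one missing input $W_k$. So Lemma \ref{lemma:chain} applies, and
\begin{eqnarray}
D(Z_{\cU}) ~\overset{(\ref{ind})}{=}~ D(Y_{\cU}) ~\geq~ H(W_{\cU} \,|\, X_{\cU})
&\overset{(\ref{corr})}{=}& H(W_{\cU} \,|\, X_{\cU},\Sigma) \notag\\
&\overset{(\ref{secure})}{=}& H(W_{\cU} \,|\, \Sigma) ~=~ (|\cU|-1)L. \label{eq:key}
\end{eqnarray}
The first equality holds because adjoining the independent inputs adds $|\cU|L$ to the joint entropy in (\ref{def}) and $L$ to each of the $|\cU|$ conditional entropies. The last one holds because $\Sigma$ is a function of $W_{\cU}$ and is uniform on $\F_q^L$.

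Inequality (\ref{eq:key}) is the hypothesis of Lemma \ref{lemma:sum}. It also gives $H(Z_{[K]}) \geq D(Z_{[K]}) \geq (K-1)L$. Therefore
\begin{eqnarray}
R_Z ~\geq~ \frac{h_1}{L} ~\overset{(\ref{eq:sum})}{\geq}~ \frac{K-1}{K} + \frac{1}{2}+\cdots+\frac{1}{K} ~=~ 1+\frac{1}{2}+\cdots+\frac{1}{K-1}.
\end{eqnarray}

\begin{remark}
The bound (\ref{eq:key}) appears in another form in Lemma 7 of \cite{Zhao_Sun_MDS}, where it is proved by induction for a sum of conditional mutual information terms. That sum equals $D(Z_{\cU})$ by an identity found in \cite{Cerf_Massar_Schneider}. The first expression in (\ref{def}) makes that induction unnecessary, and the second replaces the later recursion over permutations by a telescoping sum.
\end{remark}

\section{Proof of Theorem \ref{thm:sum}: Achievability}\label{sec:sum_ach}
As in \cite{Zhao_Sun_MDS}, a set of $n+1$ users will mask their inputs with $(K,n)$-MDS variables. Choose $B$ with $q^B \geq K$, and let $\F=\F_{q^B}$. Set $L=BN$, and identify $\F_q^L$ with $\F^N$ as vector spaces over $\F_q$. Run the construction of Section \ref{sec:mds_ach} independently of the inputs, and stop at $F^{K-1}$. The resulting keys $Z_k$ have rate $1+1/2+\cdots+1/(K-1)$.

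If $|\cU|=1$, the selected user transmits its input. If $|\cU|=n+1\geq 2$, User $k\in\cU$ transmits
\begin{eqnarray}
X_k = W_k + \lambda_k Z_k^n, \quad \mbox{where } \lambda_k = \prod_{j\in\cU-k} (\alpha_k-\alpha_j)^{-1}.
\end{eqnarray}
For $f\in\cP_n$, Lagrange's formula shows that $\sum_{k\in\cU}\lambda_k f(\alpha_k)$ is the coefficient of $x^n$ in $f$, which is zero. By (\ref{eq:zkn}), the masks $\lambda_k Z_k^n$ thus sum to zero. So $\sum_{k\in\cU} X_k=\Sigma$, which proves (\ref{corr}).

Since every $\lambda_k$ is nonzero, any $n$ of the masks are i.i.d.\ uniform on $\F^N$. The tuple of all $n+1$ masks is therefore uniform among the tuples with sum zero. Given $W_{\cU}$, the tuple $X_{\cU}$ is then uniform among the tuples with sum $\Sigma$. This distribution depends on $W_{\cU}$ only through $\Sigma$, which proves (\ref{secure}).

\section{Discussions}
In this proof, the converse and the scheme produce the harmonic number term by term. Passing from $n$ to $n+1$ costs at least $L/(n+1)$ in (\ref{eq:drop}), and it costs exactly one fresh polynomial per group of $n+1$ in Section \ref{sec:mds_ach}. The two converses differ only in the end term $H(Z_{[K]})$, which is at least $KL$ in one problem and at least $(K-1)L$ in the other. This explains why the two rates differ by $1/K$.

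Our schemes also meet these two end bounds, because the fresh polynomials in each row have $N$ coefficients in total. The minimum total randomness is therefore $KL$ for MDS variable generation and $(K-1)L$ for secure summation, as stated without proof in the last section of \cite{Zhao_Sun_MDS}.

The block length $N=K!$ can be replaced by any common multiple of $1,\cdots,K$, but it remains exponential in $K$. We have not determined the shortest block length at which the optimal rates can be attained.

\begin{thebibliography}{99}

\bibitem{Reed_Solomon}
I.~S. Reed and G.~Solomon, ``Polynomial codes over certain finite fields,'' {\em Journal of the Society for Industrial and Applied Mathematics}, vol.~8, no.~2, pp.~300--304, 1960.

\bibitem{Shamir}
A.~Shamir, ``How to share a secret,'' {\em Communications of the ACM}, vol.~22, no.~11, pp.~612--613, 1979.

\bibitem{Zhao_Sun_MDS}
Y.~Zhao and H.~Sun, ``MDS variable generation and secure summation with user selection,'' arXiv:2211.01220, 2022.

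\bibitem{Zhao_Sun_Sum}
Y.~Zhao and H.~Sun, ``Secure summation: Capacity region, groupwise key, and feasibility,'' arXiv:2205.08458, 2022.

\bibitem{Chou_Kliewer_Yener}
R.~A. Chou, J.~Kliewer, and A.~Yener, ``Private sum computation: Trade-offs between communication, randomness, and privacy,'' arXiv:2602.06238, 2026.

\bibitem{Han}
T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' {\em Information and Control}, vol.~36, no.~2, pp.~133--156, 1978.

\bibitem{Cerf_Massar_Schneider}
N.~J. Cerf, S.~Massar, and S.~Schneider, ``Multipartite classical and quantum secrecy monotones,'' {\em Physical Review A}, vol.~66, 042309, 2002. arXiv:quant-ph/0202103.

\bibitem{Csiszar_Narayan}
I.~Csisz\'ar and P.~Narayan, ``Secrecy capacities for multiple terminals,'' {\em IEEE Transactions on Information Theory}, vol.~50, no.~12, pp.~3047--3061, 2004.

\bibitem{Roche_Yeung_Hau}
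J.~R. Roche, R.~W. Yeung, and K.~P. Hau, ``Symmetrical multilevel diversity coding,'' {\em IEEE Transactions on Information Theory}, vol.~43, no.~3, pp.~1059--1064, 1997.

\bibitem{Cramer_Damgard_Ishai}
R.~Cramer, I.~Damg{\aa}rd, and Y.~Ishai, ``Share conversion, pseudorandom secret-sharing and applications to secure computation,'' in {\em Theory of Cryptography Conference}, LNCS 3378, pp.~342--362, 2005.

\bibitem{Jiang_Marukala_Liu}
J.~Jiang, N.~Marukala, and T.~Liu, ``Symmetrical multilevel diversity coding and subset entropy inequalities,'' arXiv:1111.0689, 2011.

\bibitem{Gantmacher}
F.~R. Gantmacher, {\em The Theory of Matrices}, vol.~2. Chelsea, 1959.

\end{thebibliography}

\end{document}
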